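\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Birth and number of solitons in a noisy box: exact statistics beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how white noise changes the soliton content of a box-shaped initial condition for the focusing nonlinear Schr\"odinger equation, without linearizing the scattering problem.
For circular noise of any intensity $D$ we express the mean number of solitons through geometrically convergent series of finite spin matrices.
Two closed forms follow.
Noise alone creates solitons at a rate given by the cube of Euler's product, and their mean amplitude is exactly $D$.
A wide box of height $A$ adds $A^2/(2D\sqrt{D^2+2A^2})$ solitons to this background, whatever its width.
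For weak real or complex noise we find the probability that a soliton is born or destroyed, with its exact exponent and an elementary prefactor, and the distribution of the amplitude and velocity of the newborn soliton.
This law covers box areas up to $2.5$ and a neighborhood of every higher threshold.
It shows that the first-order estimate based on virtual eigenvalues errs by a factor that grows exponentially as the noise weakens.
\end{abstract}

\maketitle

Solitons are the part of a localized wavefield that survives dispersion.
In integrable models their number and parameters are encoded in the initial condition and can be read off with the inverse scattering transform \cite{ZS,Novikov}.
For the focusing nonlinear Schr\"odinger equation (NLSE), which governs light pulses in fibers and wave groups on deep water, the standard test case is a rectangular (box) pulse, whose scattering data are explicit \cite{Manakov}.
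A box gains one soliton each time its area passes an odd multiple of $\pi/2$ \cite{Burzlaff,Kivshar}, and no pulse with $\int|q|dx\le\pi/2$ carries a soliton \cite{KlausShaw}.
Noise turns these sharp rules into statistical ones.

For white noise with zero mean, the density of eigenvalues is known in the limit of infinite length \cite{KM}.
At finite length, the mean radiation spectrum \cite{DP} and the mean length at which the first bound state appears \cite{Derevyanko} have been found, see also \cite{TD}.
For a coherent pulse with added noise, the analytical results on the scattering data are perturbative \cite{Fedrizzi,Aref,KM2025}, while optimal fluctuations have been used for noise added during propagation \cite{Falkovich}.
The most complete treatment of the box is due to Mullyadzhanov and Gelash \cite{MG}.
They computed the first-order response of all scattering data, and estimated the probability of soliton emergence from the Gaussian displacement of a virtual eigenvalue.
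To our knowledge, neither the mean soliton number of a box at finite noise nor the true weak-noise asymptotics of this probability has been obtained.

In this work we solve both problems by following the scattering problem on a sphere.
We first derive the exact mean soliton number for any height, width and intensity of circular noise, Eqs.~(\ref{w})--(\ref{meanN}).
We evaluate it in closed form for pure noise, Eq.~(\ref{nu}), and for a wide box, Eq.~(\ref{wide}).
We then obtain the probability of a birth or death event in weak noise, Eq.~(\ref{prob}), and compare it with first-order theory.
All results are analytical, and the proofs are completed in the Appendix.

We consider the NLSE $iq_t+\frac12q_{xx}+|q|^2q=0$ with an initial condition that vanishes outside $[0,L]$ and inside equals
\begin{equation}
q(x)=A+\varepsilon\,[B_1'(x)+i\kappa B_2'(x)],\qquad A\ge0,\quad 0\le\kappa\le1 .
\label{q}
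\end{equation}
Here $B_1,B_2$ are independent standard Brownian motions.
The noise is real for $\kappa=0$.
It is circular for $\kappa=1$, with $\E\,\delta q(x)\delta q^*(y)=D\delta(x-y)$ and $D=2\varepsilon^2$.
The Zakharov--Shabat (ZS) system for $\Phi=(\phi_1,\phi_2)^T$ is
\begin{equation}
\Phi'=\begin{pmatrix}-i\zeta&q\\-q^*&i\zeta\end{pmatrix}\Phi,\qquad \Phi(0)=(1,0)^T,\qquad a(\zeta)=e^{i\zeta L}\phi_1(L),
\label{ZS}
\end{equation}
where $\zeta=\xi+i\eta$.
It is understood in the Stratonovich sense, which is the limit of rapidly varying noise \cite{Fedrizzi}.
By a soliton we mean a zero $\zeta_n=\xi_n+i\eta_n$ of $a$ with $\eta_n>0$; its amplitude is $2\eta_n$ and its speed is $2|\xi_n|$.
Zeros with $\eta_n<0$ are the virtual eigenvalues of \cite{MG}.
Without noise $a$ reduces to
\begin{equation}
a_0(\zeta)=e^{i\zeta L}\Big(\cos\chi L-\frac{i\zeta}{\chi}\sin\chi L\Big),\qquad \chi=\sqrt{A^2+\zeta^2},
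\label{a0}
\end{equation}
and there are $N=\lfloor1/2+AL/\pi\rfloor$ solitons away from the thresholds.

For every potential $(|\Phi|^2)'=2\eta(|\phi_1|^2-|\phi_2|^2)$.
Hence $a$ is an entire function of exponential type, and $|a|\le1$ for $\eta\ge0$.
For real $\zeta$ the evolution is unitary.
The Bloch vector $\bm n=\Phi^\dagger\bm\sigma\Phi$ \cite{FVH}, where $\bm\sigma$ are the Pauli matrices, then starts at the north pole of the unit sphere and obeys
\begin{equation}
\bm n'=2(-\im q,-\re q,\xi)\times\bm n,\qquad |a(\xi)|^2=\tfrac12[1+n_z(L)].
\label{bloch}
\end{equation}
A zero of $a$ lies on the real axis exactly when $\bm n(L)$ is at the south pole.

We start with circular noise of arbitrary intensity.
White noise creates solitons of all velocities, so the count needs a bandwidth $K>0$.
With the Lorentzian $\Lambda_K(\xi)=K/[\pi(K^2+\xi^2)]$ we define
\begin{equation}
N_K=\pi K\sum_{\eta_n>0}\Lambda_{K+\eta_n}(\xi_n)=\sum_{\eta_n>0}\frac{K(K+\eta_n)}{(K+\eta_n)^2+\xi_n^2}.
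\label{NK}
\end{equation}
Each soliton has a weight between $0$ and $1$, which tends to $1$ as $K\to\infty$.
The weight is harmonic in $\zeta_n$, and this lets us compute $N_K$ from the real axis alone.
With probability one (Appendix~\ref{appCount}),
\begin{equation}
N_K=\frac K2\int_{-\infty}^\infty\Big[\Lambda_K\,\im\frac{a'}{a}+(\partial_K\Lambda_K)\ln|a|\Big]d\xi .
\label{count}
\end{equation}

Let $U(x,y)$ be the propagator of (\ref{ZS}) at real $\zeta$, and let $\bm m(x)$ be the Bloch vector of $\Psi(x)=U(L,x)^\dagger(1,0)^T$.
Then $\phi_1(L)=\Psi^\dagger\Phi$ at every $x$, and $\partial_\xi\phi_1(L)=-i\int_0^L\Psi^\dagger\sigma_z\Phi\,dx$.
Writing $\Phi\Phi^\dagger=(1+\bm n\cdot\bm\sigma)/2$, and likewise for $\Psi$, we get
\begin{equation}
\im\frac{a'}{a}=L-\int_0^L\re\frac{\Psi^\dagger\sigma_z\Phi}{\Psi^\dagger\Phi}\,dx=L-\int_0^L\frac{n_z+m_z}{1+\bm n\cdot\bm m}\,dx .
\label{weak}
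\end{equation}
The vectors $\bm n(x)$ and $\bm m(x)$ depend on the noise on opposite sides of $x$, so they are independent.

Their distributions follow from the mean rotation in each spin-$l$ representation.
Averaging the Stratonovich equation for the rotation matrix gives $e^{xM_l}$, where
\begin{equation}
M_l=2i(AJ_x-\xi J_z)-D\,[\,l(l+1)-J_z^2\,].
\label{M}
\end{equation}
Here $J_x,J_z$ are the usual spin-$l$ matrices.
We have turned the axes about $z$ to replace $J_y$ by $J_x$, so $M_l$ is symmetric and tridiagonal in the eigenbasis of $J_z$, labeled by $k=-l,\dots,l$.
Its Hermitian part is at most $-Dl$, hence $\|e^{xM_l}\|\le e^{-Dlx}$.
Put $c_l^k(x)=(e^{xM_l})_{k0}$.
The singular kernel in (\ref{weak}) couples only neighboring values of $l$ (Appendix~\ref{appSeries}).
As a result $\E\,\im(a'/a)=L-w(\xi)$ and $\E\ln|a|=u(\xi)$, with
\begin{align}
w(\xi)&=2\sum_{l\ge0}(-1)^l\sum_{|k|\le l}\sqrt{1-\frac{k^2}{(l+1)^2}}\int_0^Lc_l^k(L-x)\,c_{l+1}^k(x)\,dx,\label{w}\\
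u(\xi)&=-\frac12-\frac12\sum_{l\ge1}(-1)^l\frac{2l+1}{l(l+1)}\,c_l^0(L).\label{u}
\end{align}
The $l$th term of (\ref{w}) is at most $2Le^{-DlL}$ in modulus, so both series converge geometrically and uniformly in $A$ and $\xi$.
Averaging (\ref{count}) gives our first main result, exact for all $A\ge0$ and $L,D,K>0$:
\begin{equation}
\E N_K=\frac K2\int_{-\infty}^\infty\big[\Lambda_K(\xi)\,(L-w(\xi))+\partial_K\Lambda_K(\xi)\,u(\xi)\big]d\xi .
\label{meanN}
\end{equation}

Consider first pure noise, $A=0$.
Multiplying $q$ by $e^{-2i\xi_0x}$ preserves its distribution and shifts all zeros by $\xi_0$.
The solitons therefore have a constant mean number $\nu$ per unit of $\xi$, and $\E N_K=\pi K\nu$.
The matrices $M_l$ are now diagonal, and (\ref{w}), (\ref{u}) become constants:
\begin{equation}
w_0=\frac1D\Big[1+\sum_{l\ge1}(-1)^l\frac{2l+1}{l(l+1)}e^{-Dl(l+1)L}\Big]=-\frac{2u_0}{D}.
\label{w0}
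\end{equation}
(For $A=0$, averages of the radiation spectrum such as $u_0$ go back to \cite{DP}.)
Equation (\ref{meanN}) gives $2\pi\nu=L-w_0$, which vanishes as $L\to0$.
We differentiate in $L$ and use Jacobi's identity $\sum_{l\ge0}(-1)^l(2l+1)z^{l(l+1)/2}=\prod_{p\ge1}(1-z^p)^3$.
This gives the first of the two formulas
\begin{equation}
\nu=\frac1{2\pi}\int_0^L\prod_{p=1}^\infty\big(1-e^{-2pDx}\big)^3dx,\qquad \overline{2\eta}=D .
\label{nu}
\end{equation}
The second, proved in Appendix~\ref{appAmp}, states that the mean amplitude of these solitons is $D$ at every length.
For $DL\gg1$ we have $2\pi\nu\simeq L-1/D$, whose leading term agrees with the infinite-length density of \cite{KM}.
For $DL\ll1$ the modular transformation of the product gives $\nu\simeq2\pi^{-3/2}(L/D)^{1/2}e^{-\pi^2/(4DL)}$, which vanishes to all orders in the noise.

Now we restore the box.
The differences $w-w_0$ and $u-u_0$ are $O(\xi^{-2})$ at large $\xi$ (Appendix~\ref{appSeries}), and $|K\partial_K\Lambda_K|\le1/(\pi K)$.
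Thus (\ref{meanN}) splits into a background and a finite part:
\begin{equation}
\E N_K=\pi K\nu+N_{\rm box}+O(1/K),\qquad N_{\rm box}=\frac1{2\pi}\int_{-\infty}^\infty[w_0-w(\xi)]\,d\xi .
\label{excess}
\end{equation}
The number $N_{\rm box}$ is the mean number of solitons that the box adds to the noise, and it replaces $\lfloor1/2+AL/\pi\rfloor$.
As $L\to\infty$ only the term $l=0$ of (\ref{w}) survives.
Inverting the $3\times3$ matrix $M_1$, we find
\begin{equation}
w\to-2(M_1^{-1})_{00}=\frac1D\,\frac{D^2+4\xi^2}{D^2+2A^2+4\xi^2}.
\end{equation}
The bounds of Appendix~\ref{appSeries} allow us to integrate this limit.
At fixed $A$ and $D$,
\begin{equation}
N_{\rm box}=\frac{A^2}{2D\sqrt{D^2+2A^2}}+O\big(L^2e^{-DL}\big).
\label{wide}
\end{equation}
So the growth $N\simeq AL/\pi$ saturates in any noise, however weak.
For $D\ll A$ the limiting value is $A/(2\sqrt2D)$, the soliton number of a noiseless box of width about $1/D$.

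We turn to weak noise with any $\kappa\in[0,1]$, and to the probability that the soliton number changes.
Let $S=AL>0$ be the area of the box, let $S_c=(j+\frac12)\pi$ be the nearest threshold, and suppose that $\Delta=S_c-S\ne0$.
We assume that
\begin{equation}
|\sin t|/t<|\sin S|/S\quad\text{for all }t>S .
\label{cond}
\end{equation}
This holds for all $S\le2.5$, because $\sin t/t$ decreases on $(0,\pi)$ and $|\sin t|/t<0.22<\sin(2.5)/2.5$ for $t>\pi$.
It also holds near every threshold.
Since $\nu>0$, we count only solitons with $|\zeta_n|<R$, where $R$ is any fixed number exceeding a constant $R_0(A,L)$.
Let $P$ be the probability that this count differs from $N$.

To change the count, the noise must bring $\bm n(L)$ to the south pole for some real $\xi$.
Under (\ref{cond}) there is a unique cheapest way to do so, namely to shift the height of the box by $\Delta/L$ (Appendix~\ref{appProb}).
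For $S<\pi/2$ its cost can also be read off from the bound of \cite{KlausShaw}.
This fixes the exponent of $P$.

The prefactor arises because the imaginary part $y=\im q$ moves the threshold at second order.
In units where $L=1$, the critical value of $\int\re q\,dx$ becomes $S_c-\frac12\langle y,\mathcal Ky\rangle$, where $\mathcal K$ is the operator on $L^2(0,1)$ with kernel
\begin{equation}
\mathcal K(x,x')=\sin(2S_c|x-x'|)+S_c\cos(2S_cx)\cos(2S_cx').
\label{kernel}
\end{equation}
The Gaussian average over $y$ gives $\det(1-\kappa^2\Delta\,\mathcal K)^{-1/2}$, and this determinant is elementary.
With $\mathcal T(z)=\frac12\mathrm{erfc}(z/\sqrt2)$ we arrive at our second main result: as $\varepsilon\to0$,
\begin{equation}
P=\frac{1+O(\varepsilon)}{\sqrt{\sin\gamma\,(\sin\gamma-\gamma\cos\gamma)}}\;\mathcal T\Big(\frac{|\Delta|}{\varepsilon\sqrt L}\Big),\qquad \gamma=\sqrt{S_c(S_c-\kappa^2\Delta)} .
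\label{prob}
\end{equation}
Up to events of exponentially smaller probability, exactly one soliton is born if $\Delta>0$ and exactly one is lost if $\Delta<0$.
For circular noise $\gamma=\sqrt{S_cAL}$.
For real noise the prefactor equals $1$ and the relative error is exponentially small.

The same calculation describes the newborn soliton.
Given a birth, the variables $\eta/\varepsilon^2$ and $\xi/\varepsilon$ become independent as $\varepsilon\to0$.
The first is exponential and the second is a centered Gaussian, with parameters
\begin{equation}
\overline\eta=\frac{S_c\,\varepsilon^2}{\Delta},\qquad \overline{\xi^2}=\frac{S_c\,\varepsilon^2}{\Delta L}\,\frac{\gamma}{\tan\gamma-\gamma}.
\label{newborn}
\end{equation}
The variance is zero for real noise.
For circular noise and $A\to0$ we get $\overline{2\eta}\to2\varepsilon^2=D$, which matches the independent exact result (\ref{nu}).

We can now test the first-order estimate of \cite{MG}, in which the virtual eigenvalue is Gaussian with its linear-response variance.
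For real noise below the first threshold, that estimate is $\mathcal T(\Delta_1/\varepsilon\sqrt L)$ with (Appendix~\ref{appFirst})
\begin{equation}
\Delta_1=\Delta\Big[1-\Big(\frac\pi4-\frac2\pi\Big)\Delta+O(\Delta^2)\Big].
\label{D1}
\end{equation}
The example in \cite{MG} has $\Delta\approx0.11$, where the correction in (\ref{D1}) is under two percent.
This is consistent with the numerical agreement reported there.
However, at any fixed small $\Delta>0$ the estimate exceeds the true probability by a factor of roughly $\exp[0.149\,\Delta^3/(\varepsilon^2L)]$ as $\varepsilon\to0$.
First-order theory is thus reliable only when $\Delta^3\ll\varepsilon^2L$.

In summary, we have obtained the mean soliton number of a box in circular white noise of any intensity, with closed forms for pure noise and for a wide box.
We have also found the sharp weak-noise law for the birth and death of a soliton.
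The latter relies on condition (\ref{cond}).
For other areas, a perturbation that creates a moving soliton may be cheaper than a uniform shift, and we have not determined the optimal one.
Exact statistics of the norming constants also remain open.

\appendix

\section{The counting identity}
\label{appCount}

Here $\kappa=1$.
The density of $\bm n(x)$ on the sphere is
\begin{equation}
p_x=\sum_{l\ge0}\sqrt{\frac{2l+1}{4\pi}}\sum_{|k|\le l}c_l^k(x)\,Y_{lk},
\label{dens}
\end{equation}
where $Y_{lk}$ are the spherical harmonics.
It is smooth for $x>0$, and $p_L\le\sum_l(2l+1)e^{-DlL}/4\pi$.
By (\ref{bloch}), $\Prob(|a(\xi)|<\delta)\le C\delta^2$ uniformly in $\xi$.
This has two consequences.
First, the integrand of (\ref{weak}) is at most $1/|a|$, so $\E|\im(a'/a)|$ and $\E|\ln|a||$ are bounded uniformly in $\xi$.
This justifies the exchanges of integration and averaging in the main text.
Second, $a$ almost surely has no real zeros.
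Indeed, $|a'|\le2L$ on the real axis, so a grid of step $\delta$ shows that a bounded interval contains a zero with probability $O(\delta)$.

We use two classical facts \cite{Levin} on entire functions of exponential type that are bounded by $1$ in the upper half-plane.
Their zeros satisfy $\sum(1+|\eta_n|)/(1+|\zeta_n|^2)<\infty$, and for some $\tau\ge0$
\begin{equation}
\ln|a(iK)|=-\tau K+\int\Lambda_K\ln|a|\,d\xi+\sum_{\eta_n>0}\ln\Big|\frac{iK-\zeta_n}{iK-\zeta_n^*}\Big| .
\label{nev}
\end{equation}

We claim that $\tau=0$.
Put $\alpha=e^{i\zeta x}\Phi$, so that $|\alpha|\le1$ for $\eta\ge0$, and put $Q(x)=\int_0^xq$.
In It\^o form,
\[
d\alpha_1=\alpha_2\,dQ-\tfrac D2\alpha_1dx,\qquad d\alpha_2=(2i\zeta-\tfrac D2)\alpha_2\,dx-\alpha_1dQ^* .
\]
The second equation gives $(\E|\alpha_2|^2)'\le-4\eta\,\E|\alpha_2|^2+A+D$, so $\E|\alpha_2|^2\le(A+D)/4\eta$.
The first then gives
\begin{equation}
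a(iK)=e^{-DL/2}+\int_0^Le^{-D(L-x)/2}\alpha_2\,dQ\;\longrightarrow\;e^{-DL/2}
\label{ainf}
\end{equation}
in mean square as $K\to\infty$.
Since (\ref{nev}) implies $|a(iK)|\le e^{-\tau K}$, we have $\tau=0$ almost surely.

Hadamard's factorization gives $\im(a'/a)=c_0+\sum_n(\eta_n-\eta)/|\zeta-\zeta_n|^2$, where $c_0$ is a real constant and the sum runs over all zeros.
Let $\Sigma_\pm$ be the sum of $\pi\Lambda_{K+|\eta_n|}(\xi_n)$ over the zeros with $\pm\eta_n>0$.
Lorentzian widths add under convolution, so on the real axis
\begin{equation}
\int\Lambda_K\,\im(a'/a)\,d\xi=c_0+\Sigma_+-\Sigma_- .
\label{conv}
\end{equation}
We next compute $\im(a'/a)(iK)=-\partial_K\ln|a(iK)|$ in two ways, from Hadamard's formula and from (\ref{nev}).
The terms $(\eta_n-K)/|iK-\zeta_n|^2$ with $\eta_n>0$ are common to both, and the remaining terms give
\[
c_0-\Sigma_-=\Sigma_+-\int(\partial_K\Lambda_K)\ln|a|\,d\xi .
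\]
Inserting this in (\ref{conv}) and using $N_K=K\Sigma_+$ proves (\ref{count}).

\section{The spin series and its decay}
\label{appSeries}

Equation (\ref{u}) follows from $\E P_l(n_z(L))=c_l^0(L)$ and the Legendre series
\[
\ln\frac{1+t}2=-1-\sum_{l\ge1}(-1)^l\frac{2l+1}{l(l+1)}P_l(t).
\]

To prove (\ref{w}), replace $\bm m$ by $-\bm m$ in (\ref{weak}).
The kernel becomes $(n_z-m_z)/(1-\bm n\cdot\bm m)$.
This is the kernel of the commutator $[\mathcal G,n_z]$, where
\[
(\mathcal Gf)(\bm m)=\mathrm{p.v.}\!\int\frac{f(\bm n)-f(\bm m)}{1-\bm n\cdot\bm m}\,d\bm n .
\]
The operator $\mathcal G$ is rotation invariant.
Its eigenvalue on harmonics of degree $l$ is $2\pi\int_{-1}^1(P_l(t)-1)\,dt/(1-t)=-4\pi\sum_{p=1}^l1/p$.
The only nonzero matrix elements of $n_z$ are
\[
\langle Y_{l+1,k},n_zY_{lk}\rangle=\sqrt{\frac{(l+1)^2-k^2}{(2l+1)(2l+3)}}
\]
and their transposes.
In the commutator they are multiplied by $-4\pi/(l+1)$ and $4\pi/(l+1)$, respectively.

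The density of $\bm m(x)$ is given by (\ref{dens}) with $e^{xM_l}$ replaced by $(e^{(L-x)M_l})^\dagger$.
Since $M_l$ is symmetric, its coefficients are $c_l^k(L-x)^*$.
The reflection $\bm m\to-\bm m$ multiplies them by $(-1)^l$.
By independence, for $0<x<L$,
\[
\E\frac{n_z+m_z}{1+\bm n\cdot\bm m}=\sum_{l\ge0}(-1)^l\sum_{|k|\le l}\sqrt{1-\frac{k^2}{(l+1)^2}}\;\big[c_l^k(L-x)c_{l+1}^k(x)+c_{l+1}^k(L-x)c_l^k(x)\big].
\]
By the Cauchy--Schwarz inequality the $l$th term is at most $2e^{-DlL}$.
Integration over $x$ gives (\ref{w}).

We now estimate the decay for $|\xi|\ge1$, with constants that depend only on $A$ and $D$.
Fix $l\ge1$, write $c=(c_l^k)_k$, and let $c_\perp$ be its part with $k\ne0$.
Write $M_l=-2i\xi J_z+\mathcal N$, where $\|\mathcal N\|\le Cl^2$.
Since $J_zc(0)=0$, we have $c'=e^{xM_l}\mathcal Nc(0)$, so $\|c'\|\le Cl^2e^{-Dlx}$.
The equation $2i\xi J_zc=\mathcal Nc-c'$ then gives
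\begin{equation}
\|c_\perp(x)\|\le Cl^2e^{-Dlx}/|\xi| .
\label{perp}
\end{equation}
The component $c^0$ enters the equations for $c^1$ and $c^{-1}$ with the same coefficient.
Subtracting these equations, and writing out the one for $c^0$, we have
\begin{align*}
-2i\xi\,(c^1+c^{-1})&=(c^1-c^{-1})'+O(l^2\|c_\perp\|),\\
(c^0)'&=-Dl(l+1)c^0+iA\sqrt{l(l+1)}\,(c^1+c^{-1}).
\end{align*}
We solve the second equation by variation of constants, substitute the first, and integrate once by parts.
With (\ref{perp}) this yields
\begin{equation}
|c_l^0(x)-e^{-Dl(l+1)x}|\le Cl^5(1+x)e^{-Dlx}/\xi^2 .
\label{zero}
\end{equation}

By (\ref{perp}) and (\ref{zero}), the terms with $l\ge1$ in (\ref{w}) and (\ref{u}) differ from their values at $A=0$ by at most
\[
Cl^5(1+L)^2e^{-DlL}/(1+\xi^2).
\]
For $|\xi|<1$ the same bound follows from $\|c\|\le e^{-Dlx}$.
The term $l=0$ of (\ref{w}) is $2\int_0^Lc_1^0\,dx$, and its integrand differs from the value at $A=0$ by at most $C(1+x)e^{-Dx}/(1+\xi^2)$.
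These bounds give the decay used in (\ref{excess}).
They also show that keeping only $l=0$, and extending its integral to $x=\infty$, changes $N_{\rm box}$ by $O(L^2e^{-DL})$.
This proves (\ref{wide}).

\section{Mean amplitude in pure noise}
\label{appAmp}

Let $A=0$ and $\kappa=1$.
The mean number of solitons in $d\xi\,d\eta$ has the form $d\xi\,\mu(d\eta)$, where $\mu$ has total mass $\nu$.
We have $\int\ln|(iK-\zeta^*)/(iK-\zeta)|\,d\xi=2\pi\min(K,\eta)$.
The average of (\ref{nev}) is therefore
\begin{equation}
\E\ln|a(iK)|=u_0-2\pi\int\min(K,\eta)\,\mu(d\eta).
\label{jensen}
\end{equation}
We show that the left side tends to $-DL/2$ as $K\to\infty$.
The upper bound follows from (\ref{ainf}) and Fatou's lemma, since $\ln|a|\le0$.

For the lower bound put $t=|\phi_2|^2/|\Phi|^2$ at $\zeta=iK$, so that
\[
\ln|a(iK)|^2=-4K\int_0^Lt\,dx+\ln(1-t(L)).
\]
The process $t(x)$ is a diffusion on $[0,1]$ with generator $D\partial_t\,t(1-t)\partial_t-4Kt(1-t)\partial_t$, and its stationary density is proportional to $e^{-4Kt/D}$ \cite{KM}.
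It starts at $0$, so by the comparison theorem for one-dimensional diffusions it is stochastically smaller than the stationary process.
Hence $4K\,\E t\le D$ and $\E\ln(1-t(L))\to0$, which proves the lower bound.

Letting $K\to\infty$ in (\ref{jensen}) gives $2\pi\int\eta\,\mu(d\eta)=u_0+DL/2$.
By (\ref{w0}) this equals $\pi D\nu$, so the mean of $2\eta$ is $D$.

\section{Probability of birth and death}
\label{appProb}

We set $L=1$.
The general case follows on replacing $\zeta$ by $L\zeta$ and $\varepsilon^2$ by $\varepsilon^2L$.
Condition (\ref{cond}) implies $|\Delta|<\pi/2$.
The scheme is the Laplace method on Wiener space \cite{BenArous,IK}.
The work specific to our problem is to find the optimal perturbation and to evaluate the fluctuations around it.

{\it The cheapest perturbation.} --
Let $q=S+\delta q$ be deterministic, with $\|\delta q\|_{L^2}\le|\Delta|$, and thus $\|\delta q\|_{L^1}\le|\Delta|$.
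We claim that $a$ has no zero on the boundary of the half-disc $\{|\zeta|<R,\ \eta>0\}$ unless $\delta q\equiv\Delta$.

On the real axis $|a_0|^2=1-S^2\sin^2\chi/\chi^2$ with $\chi\ge S$.
By (\ref{cond}), $|a_0(\xi)|\ge|\cos S|=\sin|\Delta|$, with equality only at $\xi=0$.
The unperturbed endpoint $\bm n(1)$ is thus at an angular distance $2\arcsin|a_0|\ge2|\Delta|$ from the south pole.
In the frame that rotates with the unperturbed flow, $\bm n$ moves with speed at most $2|\delta q|$.
A real zero therefore requires $\xi=0$, $\|\delta q\|_{L^1}=|\Delta|$, and motion at full speed along the shortest arc.
This arc lies in the $xz$ plane, and at $\xi=0$ the frame rotates about the $y$ axis.
Hence $\delta q$ is real and has the sign of $\Delta$.
Equality in the Cauchy--Schwarz inequality makes it constant.

For $|\zeta|\ge R$ and $\eta\ge0$, the unperturbed matrix in (\ref{ZS}) equals $V\mathrm{diag}(-i\chi,i\chi)V^{-1}$, with $\im\chi\ge0$ and $V=1+O(1/R)$.
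Let $\vartheta=\arctan|Z_2/Z_1|$, where $Z=V^{-1}\Phi$.
The diagonal part cannot increase $\vartheta$, and the perturbation changes it at a rate of at most $|\delta q|(1+O(1/R))$.
So $\vartheta(1)\le|\Delta|+O(1/R)$, whereas $a=0$ requires $\vartheta(1)=\pi/2-O(1/R)$.
This is impossible for $R>R_0$, and the claim follows.

{\it Localization.} --
Let $\bm B$ denote $(B_1,B_2)$ together with its second iterated Stratonovich integrals.
Let $\|\bm B\|$ be its homogeneous H\"older rough path norm, with exponent in $(1/3,1/2)$.
We use three standard facts \cite{FV,LQZ}.

(i) The solution of (\ref{ZS}) is a continuous function of $\varepsilon\bm B$, locally uniformly in $\zeta$, and $\bm B$ is the limit of its piecewise linear approximations.
The $k$th term of the Dyson series in the noise is at most $(C\varepsilon\|\bm B\|)^k$, for $\zeta$ and the box height in compact sets.

(ii) $\E\exp(c\|\bm B\|^2)<\infty$ for some $c>0$.
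Facts (i) and (ii) also hold when $B_1$ is replaced by a Brownian bridge.

(iii) For closed sets $F$, $\limsup_{\varepsilon\to0}\varepsilon^2\ln\Prob(\varepsilon\bm B\in F)\le-\inf_FI$.
Here $I(h)=\frac12\int|h'|^2dx$, with $I=\infty$ unless $h'\in L^2$, and the sublevel sets of $I$ are compact.

Let $F$ be the closure of the set of paths for which the count differs from $N$, and let $h_*(x)=(\Delta x,0)$.
Take any $h\ne h_*$ with $I(h)\le\Delta^2/2$.
Since $\kappa\le1$, the claim above applies to $\delta q=t(h_1'+i\kappa h_2')$ for all $t\in[0,1]$, and no zero reaches the boundary.
By Rouch\'e's theorem and (i), the count equals $N$ in a neighborhood of $h$, so $h\notin F$.
By (iii), for any open neighborhood $\mathcal U$ of $h_*$ there is $c>0$ such that
\begin{equation}
\Prob(\varepsilon\bm B\in F\setminus\mathcal U)=O\big(e^{-(\Delta^2/2+c)/\varepsilon^2}\big).
\label{loc}
\end{equation}

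{\it The shifted threshold.} --
Put $s=S+\varepsilon B_1(1)$ and $X(x)=(B_1(x)-xB_1(1),B_2(x))$.
Then $s$ and $X$ are independent, and $q=s+\varepsilon(X_1'+i\kappa X_2')$.
We choose
\[
\mathcal U=\{|s-S_c|<\delta_1,\ \varepsilon\|\bm X\|<\delta_2\},
\]
with $\delta_1$ small and $\delta_2$ much smaller.

For the box of height $S_c$, the only zero on the boundary of the half-disc is $\zeta=0$.
There (\ref{a0}) gives $\partial_\zeta a=-i\sin S_c/S_c$ and $\partial_sa=-\sin S_c$.
In $\mathcal U$ this simple zero persists and moves according to
\begin{equation}
\partial_s\zeta=iS_c+O(|s-S_c|+\varepsilon\|\bm X\|),
\label{speed}
\end{equation}
while no other zero meets the boundary.
It crosses the real axis at a point $\xi_*$ for a unique value $s=s_*$.
The count is $j+1$ for $s>s_*$ and $j$ otherwise.
By (i) and the analytic implicit function theorem, $\xi_*$ and $s_*$ are bounded analytic functions of $\varepsilon$ in a disc $|\varepsilon|\|\bm X\|<\delta_0$.
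Cauchy's estimates bound their Taylor remainders of order $k$ by $(C\varepsilon\|\bm X\|)^k$.

By continuity it suffices to compute the Taylor coefficients for smooth $X$.
Put $\bm n=(-\sin\theta\cos\beta,\ \sin\beta,\ \cos\theta\cos\beta)$ and $y=\varepsilon\kappa X_2'$.
Equation (\ref{bloch}) becomes
\[
\beta'=2(y\cos\theta-\xi\sin\theta),\qquad \theta'=2\re q+2\tan\beta\,(y\sin\theta+\xi\cos\theta).
\]
The crossing conditions are $\beta(1)=0$ and $\theta(1)=\omega$, where $\omega=2S_c$.
The second condition gives
\begin{equation}
S_c-s_*=\int_0^1\tan\beta\,(y\sin\theta+\xi_*\cos\theta)\,dx .
\label{shift}
\end{equation}
The quantities $\beta$, $y$ and $\xi_*$ are of first order, so we may put $\theta=\omega x$ on the right.

Let $Y(x)=\int_0^xy\cos\omega x'\,dx'$.
To first order, $\beta=2Y-2\xi_*(1-\cos\omega x)/\omega$, and $\beta(1)=0$ gives $\xi_*=S_cY(1)$.
We insert this in (\ref{shift}) and use $\int Y\cos\omega x\,dx=-\omega^{-1}\int y\sin\omega x\cos\omega x\,dx$.
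The terms containing $y\sin\omega x\cos\omega x$ cancel, and the second-order part of (\ref{shift}) is
\[
2\int Yy\sin\omega x\,dx-Y(1)\int y\sin\omega x\,dx+\frac{S_c}2Y(1)^2=\frac12\langle y,\mathcal Ky\rangle .
\]
Therefore
\begin{equation}
s_*=S_c-\varepsilon^2\kappa^2G+O(\varepsilon^3\|\bm X\|^3),\qquad \xi_*=\varepsilon\kappa S_c\int_0^1\cos\omega x\,dB_2+O(\varepsilon^2\|\bm X\|^2),
\label{star}
\end{equation}
where $G=\frac12\langle B_2',\mathcal KB_2'\rangle$.
We see next that $\mathcal K$ is of trace class.
The piecewise linear approximations of $G$ thus converge to $\frac12\sum_p\lambda_pg_p^2$, where $\lambda_p$ are the eigenvalues of $\mathcal K$ and $g_p$ are independent standard Gaussians.

{\it The determinant.} --
Write $\mathcal K=\mathcal K_0+S_c\,f\otimes f$ with $f=\cos\omega x$.
Since $\omega$ is an odd multiple of $\pi$, the kernel $\sin\omega|x-x'|$ of $\mathcal K_0$ is a periodic convolution kernel on $[0,1]$.
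Its eigenfunctions are $e^{2\pi ikx}$, $k\in\mathbb Z$, with eigenvalues $S_c/(S_c^2-\pi^2k^2)$.
The Fourier coefficients of $f$ satisfy $|f_k|=\pi|k|/|\pi^2k^2-S_c^2|$.
Put $\gamma^2=S_c(S_c-\lambda)$.
Euler's product for the sine, the partial fraction series for the cotangent, and $\cos S_c=0$ give
\begin{align*}
\det(1-\lambda\mathcal K_0)&=\prod_{k\in\mathbb Z}\frac{\gamma^2-\pi^2k^2}{S_c^2-\pi^2k^2}=\sin^2\gamma,\\
\langle f,(1-\lambda\mathcal K_0)^{-1}f\rangle&=\sum_{k\in\mathbb Z}\frac{\pi^2k^2}{(\pi^2k^2-S_c^2)(\pi^2k^2-\gamma^2)}=\frac{\gamma\cot\gamma}{\lambda S_c}.
\end{align*}
The formulas for a rank-one perturbation then yield
\begin{equation}
\det(1-\lambda\mathcal K)=\sin\gamma\,(\sin\gamma-\gamma\cos\gamma),\qquad \langle f,(1-\lambda\mathcal K)^{-1}f\rangle=\frac1{\lambda S_c}\,\frac{\gamma}{\tan\gamma-\gamma}.
\label{det}
\end{equation}

The determinant equals $-\frac12\gamma^3\partial_\gamma(\sin^2\gamma/\gamma^2)$.
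The function $\sin^2t/t^2$ is strictly log-concave on $(j\pi,(j+1)\pi)$.
It decreases at $S_c$, and by (\ref{cond}) it does not increase at $S$.
For $\lambda$ between $0$ and $\Delta$, the point $\gamma$ lies between $S_c$ and $\sqrt{S_cS}$, so the determinant stays positive.
No eigenvalue of $1-\lambda\mathcal K$ crosses zero along the way, and hence $1-\kappa^2\Delta\,\mathcal K>0$.
It follows that
\begin{equation}
\E e^{\kappa^2\Delta G}=\det(1-\kappa^2\Delta\,\mathcal K)^{-1/2},\qquad \E e^{p\kappa^2\Delta G}<\infty\ \text{ for some }p>1 .
\label{mgf}
\end{equation}

{\it Averaging.} --
Let $z=|\Delta|/\varepsilon$, and fix $X$ with $\varepsilon\|\bm X\|<\delta_2$.
In $\mathcal U$ the count differs from $N$ when $s$ lies beyond $s_*$ as seen from $S$.
This has probability $\mathcal T(z-v)$, where $v=\mathrm{sgn}(\Delta)(S_c-s_*)/\varepsilon$.
The restriction $|s-S_c|<\delta_1$ removes at most $\mathcal T(z+\delta_1/\varepsilon)$, which is exponentially smaller than $\mathcal T(z)$.

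By (\ref{star}), $|v|\le C\varepsilon\|\bm X\|^2\le z/2$.
Since $(\ln\mathcal T)'(t)=-t+O(1/t)$ for large $t$,
\[
\ln\frac{\mathcal T(z-v)}{\mathcal T(z)}=zv-\frac{v^2}2+O\Big(\frac{|v|}z\Big)=\kappa^2\Delta G+r,\qquad |r|\le C\big(\varepsilon\|\bm X\|^3+\varepsilon^2\|\bm X\|^2\big).
\]
In particular $|r|\le C\delta_2\|\bm X\|^2+C$, with $C$ independent of $\delta_2$.
We use $|e^r-1|\le|r|e^{|r|}$, H\"older's inequality, (\ref{mgf}) and (ii).
For small $\delta_2$ they give
\begin{equation}
\E\Big|\bm 1_{\{\varepsilon\|\bm X\|<\delta_2\}}\frac{\mathcal T(z-v)}{\mathcal T(z)}-e^{\kappa^2\Delta G}\Big|=O(\varepsilon).
\label{L1}
\end{equation}
Together with (\ref{loc}), (\ref{det}) and (\ref{mgf}), this proves (\ref{prob}).
For real noise $s_*=S_c$ exactly, by (\ref{shift}) with $y=\xi_*=0$, so only exponentially small errors remain.

Finally let $\Delta>0$ and condition on a birth.
By (\ref{L1}), the law of $X$ converges in total variation to the Gaussian law reweighted by $e^{\kappa^2\Delta G}$.
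Under this law $B_2'$ has covariance $(1-\kappa^2\Delta\,\mathcal K)^{-1}$.
Given $X$, the rescaled Gaussian overshoot $\Delta(s-s_*)/\varepsilon^2$ converges to a standard exponential variable, and this limit does not depend on $X$.
By (\ref{speed}), the new eigenvalue is $\xi_*+iS_c(s-s_*)(1+o(1))$.
Equations (\ref{star}) and (\ref{det}) now give (\ref{newborn}).

\section{Comparison with first-order theory}
\label{appFirst}

Let $L=1$, let $S$ be close to $\pi/2$, and let $i\eta$ be the zero of $a_0$ near the origin.
For real $\delta q$ the first-order shift is \cite{MG}
\[
\delta\eta=\int_0^1\rho\,\delta q\,dx,\qquad \rho=-\frac{\phi_1^2+\phi_2^2}{2\int_0^1\phi_1\phi_2\,dx}.
\]
At $S=\pi/2$ we have $\phi_1^2+\phi_2^2=1$, so $\rho$ is constant.
Near this point $\rho$ differs from its mean $d\eta/dS$ by $O(\Delta)$.
The first-order variance is therefore $\varepsilon^2\int\rho^2dx=\varepsilon^2(d\eta/dS)^2(1+O(\Delta^2))$, and
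\[
\Delta_1=\frac{|\eta|}{d\eta/dS}\,\big(1+O(\Delta^2)\big).
\]
With $\chi=\pi/2+t$, the equation $a_0(i\eta)=0$ is solved by $\eta=\chi\tan t$ and $S=\chi/\cos t$.
Eliminating $t$ gives $\eta=-\frac\pi2\Delta+(1-\frac{\pi^2}8)\Delta^2+O(\Delta^3)$, and (\ref{D1}) follows.

\begin{thebibliography}{99}
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{Novikov} S. Novikov, S.~V. Manakov, L.~P. Pitaevskii, and V.~E. Zakharov, {\it Theory of Solitons: The Inverse Scattering Method} (Consultants Bureau, New York, 1984).
\bibitem{Manakov} S.~V. Manakov, Sov. Phys. JETP {\bf 38}, 693 (1974).
\bibitem{Burzlaff} J. Burzlaff, J. Phys. A {\bf 21}, 561 (1988).
\bibitem{Kivshar} Yu.~S. Kivshar, J. Phys. A {\bf 22}, 337 (1989).
\bibitem{KlausShaw} M. Klaus and J.~K. Shaw, SIAM J. Math. Anal. {\bf 34}, 759 (2003).
\bibitem{KM} P. Kazakopoulos and A.~L. Moustakas, Phys. Rev. E {\bf 78}, 016603 (2008); arXiv:0706.3129.
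\bibitem{DP} S.~A. Derevyanko and J.~E. Prilepsky, Phys. Rev. E {\bf 78}, 046610 (2008).
\bibitem{Derevyanko} S.~A. Derevyanko, Phys. Rev. E {\bf 84}, 016601 (2011).
\bibitem{TD} S.~K. Turitsyn and S.~A. Derevyanko, Phys. Rev. A {\bf 78}, 063819 (2008); arXiv:0809.0133.
\bibitem{Fedrizzi} E. Fedrizzi, Ann. Appl. Probab. {\bf 24}, 616 (2014).
\bibitem{Aref} F.~J. Garc\'ia-G\'omez and V. Aref, arXiv:1901.11419.
\bibitem{KM2025} P. Kazakopoulos and A.~L. Moustakas, arXiv:2502.17702.
\bibitem{Falkovich} G.~E. Falkovich, I. Kolokolov, V. Lebedev, and S.~K. Turitsyn, Phys. Rev. E {\bf 63}, 025601(R) (2001).
\bibitem{MG} R. Mullyadzhanov and A. Gelash, Phys. Rev. Lett. {\bf 126}, 234101 (2021); arXiv:2008.08874.
\bibitem{FVH} R.~P. Feynman, F.~L. Vernon, and R.~W. Hellwarth, J. Appl. Phys. {\bf 28}, 49 (1957).
\bibitem{Levin} B.~Ya. Levin, {\it Lectures on Entire Functions} (American Mathematical Society, Providence, 1996).
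\bibitem{BenArous} G. Ben Arous, Stochastics {\bf 25}, 125 (1988).
\bibitem{IK} Y. Inahama and H. Kawabi, J. Funct. Anal. {\bf 243}, 270 (2007).
\bibitem{FV} P.~K. Friz and N.~B. Victoir, {\it Multidimensional Stochastic Processes as Rough Paths} (Cambridge University Press, Cambridge, 2010).
\bibitem{LQZ} M. Ledoux, Z. Qian, and T. Zhang, Stochastic Process. Appl. {\bf 102}, 265 (2002).
\end{thebibliography}

\end{document}
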